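\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf The Bottom Quark Mass from QCD Sum Rules\\ without a Model for the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sum-rule determinations of the bottom quark mass rely on a model for the $b\bar b$ cross section above 11.2 GeV, where the energy scans end. We show that this model can be dropped. Positivity of the cross section bounds the mass from both sides, and the bounds close exponentially with the number of moments. Six moments at order $\alpha_s^3$ give $4177.1\le\overline m_b(\overline m_b)\le 4183.2$ MeV for any continuum, with an input uncertainty of about 8 MeV on each endpoint. If two broad averages of the continuum are assumed known to 11--14\%, we obtain $\overline m_b(\overline m_b)=4179.9\pm6.1$ MeV. The best previous result with the same data and truncation prescription has an uncertainty of 7.2 MeV. The part of the uncertainty not due to truncation falls from 5.7 to 3.9 MeV.
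\end{abstract}

\section{Introduction}

The bottom quark mass controls the largest decay width of the Higgs boson and enters inclusive $B$ decay rates to the fifth power. QCD sum rules \cite{ITEP} extract it from weighted integrals of the ratio $R_b(s)$ measured in $e^+e^-$ annihilation. With a ratio of Borel moments at order $\alpha_s$, Chabab, Markazi and Saidi \cite{CMS} found the Euclidean mass $m_b^{Eucl}=4.18\pm0.037$ GeV, corresponding to $\overline m_b(\overline m_b)=4.20\pm0.06$ GeV.

Later analyses use moments at order $\alpha_s^3$. Chetyrkin et al.\ \cite{Chet} obtained $\overline m_b(\overline m_b)=4163\pm16$ MeV, Bodenstein et al.\ \cite{Bod} $4171\pm9$ MeV, and Dehnadi, Hoang and Mateu \cite{DHM} $4176\pm23$ MeV. Using higher moments, Erler, Masjuan and Spiesberger \cite{EMS} reached $4180.2\pm7.9$ MeV, and Beltran, Masjuan and Rivera \cite{BMR} $4182.3\pm7.2$ MeV. The last value is our benchmark. The analysis of ref.~\cite{YZW} treats missing orders by a different scale-setting principle, and we do not compare errors with it. The most precise lattice result is $4192.3\pm6.3$ MeV \cite{HPQCD25}.

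Two theoretical issues limit these sum rules. One is the truncation of the perturbative series. The other is the unmeasured region $\sqrt s>11.2$ GeV. It is described by perturbation theory in refs.~\cite{CMS,Chet,DHM} and by a one-parameter ansatz in refs.~\cite{EMS,BMR}. We address this second issue by replacing the model with inequalities.

The closest earlier idea is that of ref.~\cite{Bod}, where polynomial kernels suppress a finite interval above the data and perturbation theory is used beyond it. That consistency among moments tests the continuum was stressed in refs.~\cite{Kuhn,EMS,BMR2}. Bounding a measure with polynomials of fixed sign is the classical method of Chebyshev and Markov \cite{KN}, and moment inequalities give one-sided bounds on light quark masses \cite{LRT}. To our knowledge, positivity alone has not been used before to determine a heavy quark mass from both sides.

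We take the data from ref.~\cite{EMS}, along with its central value of the coupling, $\alpha_s(M_Z)=0.1182$, to which we assign an uncertainty of $0.0009$. This corresponds to
\begin{equation}
\alpha_s(\overline m_b)=0.2250\pm0.0034 .
\end{equation}
The gluon condensate $\langle\alpha_sG^2\rangle$ may take any value from zero to $0.08$ GeV$^4$, the top of the range in ref.~\cite{CMS}. All our numbers follow by elementary arithmetic from the inputs given below.

Section 2 fixes the mass definitions. Section 3 presents the moments and proves the bounds. Section 4 contains the numerical analysis, and section 5 the results and their limitations.

\section{Quark mass definitions}

We work with the five-flavour $\overline{MS}$ mass $m=\overline m_b(\overline m_b)$ and write $a=\alpha_s(m)/\pi=0.07162$. The pole mass and the Landau-gauge Euclidean mass of ref.~\cite{CMS} are
\begin{equation}\label{conv}
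M_b=m\left[1+\tfrac43a+O(a^2)\right],\qquad
m_b^{Eucl}=m\left[1+\left(\tfrac43-2\ln2\right)a+O(a^2)\right].
\end{equation}
We extract $m$ directly, so no conversion error enters our result.

The running mass obeys $d\ln\overline m_b/d\ln\mu^2=-\gamma$, with $\gamma=a+3.514a^2+7.42a^3+\dots$ At a fixed scale $\mu$ it follows that
\begin{equation}\label{run}
\frac{d\ln\overline m_b(\mu)}{d\ln m}=1+2\gamma=1.185 .
\end{equation}

\section{Quarkonium sum rules}

Let $R_b(s)\ge0$ be the spectral function of the electromagnetic current of the $b$ quark. As in the analyses above, singlet contributions are neglected. Put
\[
s_0=(11.2\ {\rm GeV})^2,\qquad x=s_0/s,\qquad d\rho=R_b(s)\,ds/s .
\]
The unmeasured region is then $0<x\le1$. The dispersion relation gives, for $n\ge1$,
\begin{equation}\label{mom}
\int x^n\,d\rho=\mu_n(m)\equiv\tfrac14\,C_n\,\xi^n,\qquad \xi=\frac{s_0}{4m^2},
\end{equation}
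where
\begin{equation}
C_n=C_n^{(0)}+\Big(a+\frac{\alpha}{12\pi}\Big)C_n^{(1)}+a^2\big(C_n^{(2)}+4\Delta f_n\big)+a^3C_n^{(3)} .
\end{equation}
Here $\alpha/12\pi=0.000201$ and $C_n^{(0)}=2^{n+2}(n+1)(n-1)!/(2n+3)!!$. The coefficients are listed in Table 1.

We take $C_n^{(1)}$ and $C_n^{(2)}$ from ref.~\cite{EMS}, and $C_n^{(3)}$ for $n\le4$ from ref.~\cite{Chet}. For $n=5,6$ we use the Pad\'e reconstruction of ref.~\cite{Kiyo}, expressed in the $\overline{MS}$ scheme. The method was tested in ref.~\cite{MM}.

The term $\Delta f_n$ is the effect of the charm mass, tabulated for $n\le4$ in ref.~\cite{CH}. We average the entries for $m_c/m_b=0.2$ and $0.3$ and extrapolate to $n=5,6$. We give this small correction an uncertainty of 40\%, which covers both entries.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$n$&$C_n^{(0)}$&$C_n^{(1)}$&$C_n^{(2)}$&$C_n^{(3)}$&$\Delta f_n$\\ \hline
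1&1.066667&2.5547&3.1590&$-7.7624$&$-0.0121$\\
2&0.457143&1.1096&3.2320&$-2.6438$&$-0.0139$\\
3&0.270899&0.5194&2.0677&$-1.1745$&$-0.0153$\\
4&0.184704&0.2031&1.2205&$-1.386(10)$&$-0.0164$\\
5&0.136397&0.0106&0.7023&$-1.75(3)$&$-0.0174$\\
6&0.106087&$-0.1159$&0.4304&$-1.91(6)$&$-0.0183$
\end{tabular}
\caption{Perturbative coefficients.}
\end{table}

For the missing order we adopt the prescription of refs.~\cite{EMS,BMR}. It assigns the same error to every coefficient:
\begin{equation}\label{trunc}
\Delta C_n=\pm4e_b^2N_CC_FC_A^3\,a^4=\pm48\,a^4 .
\end{equation}
The leading condensate term \cite{ITEP} is
\begin{equation}\label{cond}
\delta\mu_n=-\frac{\pi}{9}\,C_n^{(0)}\,\frac{n(n+1)(n+2)(n+3)}{2n+5}\,
\frac{\langle\alpha_sG^2\rangle\,s_0^n}{(4M_b^2)^{n+2}} .
\end{equation}
Following ref.~\cite{DHM}, we evaluate it with the one-loop pole mass. It moves our results by at most 0.6 MeV, and we count it as an uncertainty.

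On the hadronic side, $\rho$ has three parts. The first consists of the states $\Upsilon(1S)$, $\Upsilon(2S)$ and $\Upsilon(3S)$. They are point masses of weight $A_i=9\pi\Gamma_i^{ee}/[\alpha^2(M_i)M_i]$ at $x_i=s_0/M_i^2$. Table 2 of ref.~\cite{EMS} gives
\begin{equation}
\begin{array}{c|ccc}
i&\Gamma_i^{ee}\ ({\rm keV})&A_i&x_i\\ \hline
1&1.340(18)&0.0700414&1.401607\\
2&0.612(11)&0.0301536&1.248585\\
3&0.443(8)&0.0211122&1.169820
\end{array}
\end{equation}
Their moments are $Y_n=\sum_iA_ix_i^n$.

The second part is the measured open-bottom region $1<x\le x_B$, where $x_B=s_0/4M_B^2=1.12517$. Its moments $B_n$ were obtained from the BaBar scan \cite{BaBar} in Table 5 of ref.~\cite{EMS}. The third part is the unknown measure on $(0,1]$.

For a polynomial $P(x)=\sum_{n\ge1}p_nx^n$, eq.~(\ref{mom}) becomes
\begin{equation}\label{SR}
\Theta[P]\equiv\sum_np_n\mu_n(m)=Y[P]+B[P]+U[P],\qquad U[P]=\int_{(0,1]}P\,d\rho ,
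\end{equation}
with $Y[P]=\sum p_nY_n$ and $B[P]=\sum p_nB_n$.

A positive weight, such as a single power or a Borel exponential, has $U\ge0$. By itself it gives only an upper bound on $m$. A lower bound requires a weight that is negative on the unmeasured region and positive on the data. We choose
\begin{equation}
P_+=x^2\Big(x^2-\frac65x+\frac3{10}\Big)^2,\qquad
P_-=x(x-1)\Big(x^2-\frac45x+\frac1{10}\Big)^2 .
\end{equation}
The quadratic factors minimize the contribution of a constant $R_b$, which is then $\pm R_b/600$. The following bounds do not depend on that motivation.

\begin{proposition}
For every non-negative continuum above $s_0$,
\begin{align}
\Theta[P_+]&\ge Y[P_+]+B_0\,P_+(B_1/B_0),\label{up}\\
\Theta[P_-]&\le Y[P_-]+(B_1-B_0)\,\frac{P_-(x_B)}{x_B-1}.\label{low}
\end{align}
\end{proposition}

\begin{proof}
On $[0,1]$ we have $P_+\ge0\ge P_-$, so $U[P_+]\ge0\ge U[P_-]$. Both polynomials are monic and have all their zeros in $[0,1]$, so they are convex for $x\ge1$. Jensen's inequality gives $B[P_+]\ge B_0P_+(B_1/B_0)$. Since $P_-(1)=0$, convexity also gives $P_-(x)\le(x-1)P_-(x_B)/(x_B-1)$ on $[1,x_B]$. Integrate this over the open-bottom region and insert both estimates in eq.~(\ref{SR}).
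\end{proof}

Only $B_0$ and $B_1$ appear in these bounds, so they involve no delicate cancellation among the measured $B_n$.

Next we show that such bounds become arbitrarily tight. Suppose the data and the coefficients $C_n$ are exact. Call a trial mass $m'$ \emph{$N$-admissible} if the numbers $\mu_n(m')-Y_n-B_n$, $1\le n\le N$, computed with these fixed $C_n$, are the moments of a non-negative measure on $(0,1]$. The true mass $m$ is admissible for every $N$.

\begin{proposition}
As $N\to\infty$, all $N$-admissible masses satisfy
\[
m'/m=1+O\big(N^{-1}q^{-N}\big),\qquad q=\big(\sqrt{x_1}+\sqrt{x_1-1}\big)^2\simeq3.30 .
\]
\end{proposition}

\begin{proof}
Let $\lambda=(m/m')^2$, so that $\mu_n(m')=\int(\lambda x)^nd\rho$. For $P$ of degree at most $N$ with $P(0)=0$, define
\[
F[P]=\int P(\lambda x)\,d\rho-\int_{x>1}P(x)\,d\rho .
\]
Admissibility implies $F[P]\ge0$ if $P\ge0$ on $[0,1]$, and $F[P]\le0$ if $P\le0$ there.

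Let $c=\int_{(0,1]}x\,d\rho$ and $\tau(x)=T_{N-1}(2x-1)$, where $T_{N-1}$ is the Chebyshev polynomial. Then $|\tau|\le1$ on $[0,1]$, and $\tau$ increases from 1 for $x\ge1$.

If $\lambda>1$, take $P=x(\tau-1)$. We have $P(\lambda x)\ge-2\lambda x$ for $x\le1$, and $P(\lambda x)\ge P(x)$ for $x>1$. Keeping only the $\Upsilon(1S)$ from the region $x>1$, we find
\[
0\ge F[P]\ge-2\lambda c+\lambda A_1x_1\big[\tau(\lambda x_1)-\tau(x_1)\big].
\]
If $\lambda<1$, take $P=x(\tau+1)$. Now $P(\lambda x)\le2\lambda x$ for $x\le1$, and $P(\lambda x)\le P(x)$ for $x>1$. Hence
\[
0\le F[P]\le2\lambda c-\lambda A_1x_1\big[\tau(x_1)-\tau(\lambda x_1)\big].
\]
In both cases $|\tau(\lambda x_1)-\tau(x_1)|\le K$, where $K=2c/(A_1x_1)$ does not depend on $N$.

Since $2x_1-1=\cosh\ln q$, we have $\tau(x_1)\ge q^{N-1}/2$. For large $N$ this forces $\tau(\lambda x_1)>1$, so $2\lambda x_1-1=\cosh\theta$ with $\theta>0$. Apply the mean value theorem to $\cosh[(N-1)\theta]$ and use $\sinh y\ge\cosh y-1$ for $y\ge0$. The result is
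\[
|\theta-\ln q|\le\frac{K}{(N-1)\,(q^{N-1}/2-K-1)} .
\]
The claim follows because $\lambda=(1+\cosh\theta)/2x_1$.
\end{proof}

The mass can therefore be fixed without any duality assumption above $s_0$. In practice perturbation theory deteriorates as $n$ grows. We stop at $N=6$, the moment used in ref.~\cite{BMR}.

Rough information on the continuum allows simpler weights with smaller truncation errors. For $n>k$, let $P=x^n-(k/n)x^k$. This weight changes sign only at $x_*=(k/n)^{1/(n-k)}$. Direct integration gives
\[
\int_{x_*}^1P\,\frac{dx}x=-\int_0^{x_*}P\,\frac{dx}x=L,\qquad L=\frac{(n-k)\,x_*^k}{n^2}.
\]
Let $\bar R_1$ and $\bar R_2$ be the averages of $R_b$ over $[x_*,1]$ and $(0,x_*]$, taken with weight $|P|\,dx/x$. Then, exactly,
\begin{equation}\label{win}
U[P]=L\,(\bar R_1-\bar R_2).
\end{equation}
The overall height of the continuum drops out, and its shape enters through a single difference of averages. We use
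\begin{equation}
P_A=x^6-\tfrac12x^3\quad(L=1/24),\qquad P_B=x^5-\tfrac45x^4\quad(L=0.01638).
\end{equation}
They change sign at $\sqrt s=12.57$ and $12.52$ GeV respectively.

\section{Sum-rule analysis}

Table 2 gives the moments at the reference mass $m_0=4180$ MeV, where $\xi_0=1.7948307$. Extra digits are kept to allow checks. Near $m_0$, the solution of eq.~(\ref{SR}) is
\begin{equation}\label{lin}
m=m_0\Big(1+\frac{\Theta_0-Y-B-U}{S}\Big),\qquad S=\sum_n2n\,p_n\,\mu_n(m_0),
\end{equation}
where $\Theta_0$ is $\Theta[P]$ at $m_0$. The omitted quadratic term is below 0.03 MeV in all cases. Table 3 lists the ingredients.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$n$&$\mu_n(m_0)$&$Y_n$&$B_n$&$n(\mu_n-Y_n-B_n)$\\ \hline
0&--&--&0.04460&--\\
1&0.566830&0.160517&0.04767&0.359\\
2&0.444682&0.213497&0.05098&0.360\\
3&0.459753&0.285348&0.05467&0.359\\
4&0.531085&0.383131&0.05868&0.357\\
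5&0.650792&0.516620&0.06305&0.356\\
6&0.826507&0.699376&0.06779&0.356
\end{tabular}
\caption{Theoretical and measured moments.}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
&$P_+$&$P_-$&$P_A$&$P_B$\\ \hline
$\Theta_0$&0.05702&0.04047&0.59663&0.22592\\
$Y$&0.05484&0.04034&0.55670&0.21012\\
$B$&$\ge0.00130$&$\le0.00075$&0.04046&0.01611\\
$U$&$\ge0$&$\le0$&$-0.00042$&$-0.00016$\\
$S$&1.140&0.897&8.539&3.109\\
$P(\xi_0)$&6.03&5.07&30.54&10.32\\
$\partial\Theta_0/\partial a$&$-0.49$&$-0.43$&$-1.36$&$-0.37$\\ \hline
$m$ (MeV)&$\le4183.2$&$\ge4177.1$&4179.9&4179.8
\end{tabular}
\caption{The four sum rules.}
\end{table}

We begin with positivity alone, and first exclude solutions far from $m_0$. Put $\lambda=(m_0/m)^2$. The inequality $\mu_6\ge Y_6+B_6$ gives $\lambda>0.987$. From Table 2,
\begin{align*}
\lambda\frac{d\Theta[P_+]}{d\lambda}&=\lambda^4(4.959\lambda^2-7.810\lambda+4.334)-0.993\lambda^3+0.080\lambda^2,\\
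\lambda\frac{d\Theta[P_-]}{d\lambda}&=\lambda^4(4.959\lambda^2-8.460\lambda+5.183)-1.379\lambda^3+0.151\lambda^2-0.006\lambda .
\end{align*}
The two quadratics always exceed 1.25 and 1.57 respectively, so both derivatives are positive for $\lambda>0.9$. Each inequality of Proposition 1 therefore has a single endpoint in the allowed range. For central inputs,
\begin{equation}\label{bracket}
4177.1\ {\rm MeV}\le\overline m_b(\overline m_b)\le4183.2\ {\rm MeV}.
\end{equation}
This holds whatever thresholds or resonances lie above 11.2 GeV. The sixth moment alone gives only $m\le4206$ MeV.

For $P_A$ and $P_B$ we need the averages in eq.~(\ref{win}). We base them on the conservative continuum estimates of Corcella and Hoang \cite{CH}. Their Table 3 implies a mean $R_b$ of $0.357\pm0.049$ between 11.1 and 12 GeV. Above 12 GeV it implies a mean of $0.37$, to which they assign a 10\% error. We accordingly assume
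\begin{equation}\label{hyp}
\bar R_1=0.36\pm0.05,\qquad\bar R_2=0.37\pm0.04 .
\end{equation}
We treat these errors as independent, so $\bar R_1-\bar R_2=-0.010\pm0.064$. A positive correlation would reduce the error.

Two checks support this assumption. First, the masses from $P_A$ and $P_B$ agree with each other and lie inside the interval (\ref{bracket}). Second, the last column of Table 2 is the average $n\int_0^1x^{n-1}R_b\,dx$ required by the $n$th sum rule at $m=m_0$. All six values lie between 0.356 and 0.360, although the height of the continuum was never used.

The uncertainties are shown in Table 4. By eq.~(\ref{lin}), an error $e$ in any term of the sum rule changes the mass by $m_0e/S$.
\begin{itemize}
\item The electronic widths are half correlated, as in ref.~\cite{BMR}. We implement this as $e^2=\frac12\sum e_i^2+\frac12(\sum e_i)^2$, with $e_i=A_iP(x_i)\,\delta\Gamma_i/\Gamma_i$. For $P_A$, the $e_i$ are $(5.84,\,1.53,\,0.67)\times10^{-3}$.
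\item The open-bottom moments have a common error of 3\%, slightly more than in ref.~\cite{EMS}. We also allow for their rounding.
\item The truncation error (\ref{trunc}) is taken with a common sign for all $n$, so $e=12a^4P(\xi_0)$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
Source&$P_+$&$P_-$&$P_A$&$P_B$\\ \hline
Electronic widths&2.6&2.4&3.5&3.6\\
Open-bottom data&0.3&0.3&0.6&0.7\\
Averages (\ref{hyp})&--&--&1.3&1.4\\
$\alpha_s$&1.9&2.2&0.7&0.5\\
$C_n^{(3)}$&0.8&1.1&0.1&0.1\\
Charm mass effect&0.9&1.0&0.6&0.5\\
Gluon condensate&0.6&0.6&0.4&0.4\\ \hline
Subtotal&3.5&3.6&3.9&4.0\\
Truncation&7.0&7.5&4.7&4.4\\ \hline
Total&7.8&8.3&6.1&6.0\\ \hline
Size of the known $a^3$ term&3.7&3.7&2.7&2.6
\end{tabular}
\caption{Uncertainties in MeV, added in quadrature. The last row is for comparison only.}
\end{table}

The common sign in the truncation error reflects the smooth dependence of the known coefficients on $n$. It matters for $P_\pm$ and $P_B$, which involve cancellations between neighbouring moments. For example, independent errors would give about 70 MeV for $P_+$. The known orders show no such amplification: in every column of Table 4, the assigned truncation error is 1.7 to 2 times the whole $a^3$ term.

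The weight $P_A$ depends little on this choice, so we use it for our final value:
\begin{equation}\label{final}
\overline m_b(\overline m_b)=4179.9\pm3.9\pm4.7_{\rm trunc}\ {\rm MeV}=4179.9\pm6.1\ {\rm MeV}.
\end{equation}
This includes a charm mass effect of $-1.4$ MeV. More pessimistic choices, made one at a time, give the following total errors:
\begin{center}
\begin{tabular}{lc}
Fully correlated electronic widths&6.4 MeV\\
Doubled errors in eq.~(\ref{hyp})&6.5 MeV\\
Independent truncation errors for $n=3$ and $n=6$&6.5 MeV\\
$C_6^{(3)}=-2.73\pm1.8$ as in ref.~\cite{EMS} (shift of $-1.2$ MeV)&6.7 MeV\\
Opposite truncation errors for $n=3$ and $n=6$&6.8 MeV
\end{tabular}
\end{center}
Each remains below the 7.2 MeV of ref.~\cite{BMR}.

The charm mass follows from the lattice ratio $\overline m_b/\overline m_c=4.586(12)$ at 3 GeV \cite{HPQCD21}, a step we borrow from ref.~\cite{HPQCD25}. In ref.~\cite{HPQCD21}, $m=4202$ MeV corresponds to the four-flavour mass $\overline m_b(3\ {\rm GeV})=4513$ MeV. Rescaling with eq.~(\ref{run}) gives 4485 MeV for our value of $m$, and hence
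\begin{equation}\label{charm}
\overline m_c(3\ {\rm GeV})=978.0\pm3.4\ {\rm MeV}.
\end{equation}
The error combines 2.6 MeV from the ratio, 1.7 MeV from eq.~(\ref{final}) and 1.4 MeV from $\alpha_s$ in the running.

\section{Conclusions}

The measured $b\bar b$ spectrum, six perturbative moments and $R_b\ge0$ suffice to determine the bottom quark mass. With no other assumption on the continuum,
\[
\overline m_b(\overline m_b)=4180.2\pm3.1_{\rm range}\pm8.3_{\rm inputs}\ {\rm MeV},
\]
where the first error covers every possible cross section above 11.2 GeV. With the two averages (\ref{hyp}),
\[
\overline m_b(\overline m_b)=4179.9\pm6.1\ {\rm MeV}.
\]

The second value is ten times more precise than the $\overline{MS}$ mass of ref.~\cite{CMS}. At the order of eq.~(\ref{conv}) it corresponds to $m_b^{Eucl}=4.16$ GeV, within the range found there.

It also improves on the 7.2 MeV of ref.~\cite{BMR} without relaxing the truncation prescription. Truncation accounts for 4.4 MeV in that work, which leaves 5.7 MeV from other sources. Our corresponding figure is 3.9 MeV. Even with positivity alone it is about 4.8 MeV, when the half-range is added in quadrature. This part of the error will remain once five-loop moments become available \cite{MMS}.

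Three limitations should be stated.
\begin{itemize}
\item The inequalities are exact, but the truncation error is an estimate. Independent scale variation gives larger errors, about 10 MeV already for $n=2$ \cite{DHM}. Adopting it would enlarge our total error, and also those of refs.~\cite{EMS,BMR}.
\item Our error is only nominally below the lattice error of 6.3 MeV \cite{HPQCD25}. The two results are best regarded as independent and of equal precision. They differ by 1.4 standard deviations.
\item For charm, eq.~(\ref{charm}) matches the precision of the lattice value $981.3\pm3.4$ MeV \cite{HPQCD25} but does not improve on it.
\end{itemize}

\end{document}
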